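\documentclass[prl,twocolumn]{revtex4}

\usepackage{amsmath}

\newcommand{\VA}{V^\mathrm{(A)}}
\newcommand{\VB}{V^\mathrm{(B)}}
\newcommand{\VAB}{V^\mathrm{(AB)}}
\newcommand{\rA}{\rho^\mathrm{(A)}}
\newcommand{\rAB}{\rho^\mathrm{(AB)}}
\newcommand{\sA}{s_\mathrm{A}}
\newcommand{\sB}{s_\mathrm{B}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Sharp bounds on two-particle interference for unequal
single-particle visibilities in multi-path interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The entropic two-particle visibility of a pair of $N$-path interferometers
is known to be at most one minus the larger single-particle visibility.
We show that the smaller one imposes further restrictions.
For every $N$, we find exactly when the known bound can be reached, and we
derive stronger inequalities that gain a logarithmic factor, with the best
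constants, at both ends of the visibility range.
Explicit states then give the complete set of attainable visibilities for
$N=2$, and an exact piece of the new boundary for every even $N$.
\end{abstract}

\maketitle

When each particle of a pair passes through its own interferometer, fringes
can appear in three places: in the counts on either side and in the
coincidences.
That the coincidence fringes compete with the others was recognized by Horne
and Zeilinger \cite{HZ}, and was made quantitative for two paths by Jaeger
and coworkers \cite{Jaeger}.
Kaszlikowski, Kwek, \.Zukowski, and Englert \cite{KKZE} treated any number
of paths by means of entropic visibilities.
They proved that the two-particle visibility and either single-particle
visibility add up to no more than unity, and gave states for which the sum
is unity.

Later work has added path predictability and entanglement to relations of
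this type \cite{JB,Peng,BM}, has developed the multi-path duality between
fringes and path knowledge \cite{EKKC,Coles,Bagan}, and has recently settled
in which dimensions the correlations seen in two complementary settings are
always bounded by the quantum mutual information \cite{CQC}.
As a constraint among the three entropic visibilities, however, the result
of \cite{KKZE} is still the best that we know of.

It treats the two sides separately, and the states that were used to
saturate it have equal single-particle visibilities.
This leaves open what happens when one observer sees better fringes than the
other.

We show here that poorer fringes on the second side can \emph{lower} the
largest possible two-particle visibility.
We determine for every number of paths precisely when this happens, and we
derive inequalities that quantify the effect.
For two paths they are the complete answer.

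The problem is closely related to that of the accessible information of a
quantum ensemble, from which we borrow several tools.
The accessible information of two pure states was found by Levitin
\cite{Levitin} (see also \cite{Keil}), and our estimate (\ref{eq:binary})
is in essence his formula.
Holevo and Utkin \cite{HU} brought inequalities of the log-Sobolev type to
bear on the equiprobable, equiangular ensembles of Englert and
\v{R}eh\'a\v{c}ek \cite{ER}.
We use this idea without any symmetry, because the visibilities tell us
nothing about the ensemble except bounds on two entropies.

The experiment is that of \cite{KKZE}.
Alice and Bob each receive one particle of a pair in an arbitrary state
$\rAB$, with $N\geq2$ paths per particle.
Each shifts the phase of path $k$ by an adjustable $\phi_k$ and combines the
paths in a Fourier multiport.
Detector $m$ then responds to the state $\ket{m;\phi}$ with
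\begin{equation}
\label{eq:basis}
\langle k\ket{m;\phi}=N^{-1/2}\,e^{-i\phi_k-2\pi imk/N}\,,
\end{equation}
and we abbreviate $\ket{m;0}$ by $\ket{\tilde m}$.
We write $p_{mn}$ for the coincidence probabilities, $p_m$ and $q_n$ for
Alice's and Bob's marginals, and $I$ for the mutual information of $m$ and
$n$.
All logarithms are natural, and $H$, $S$, $D$ denote the Shannon, von
Neumann, and relative entropies.
The binary versions of $H$ and $D$ are $h(x)$ and $d(x\|y)$.
The visibilities are
\begin{equation}
\label{eq:vis}
\begin{gathered}
\VA=1-\frac{\sA}{\ln N}\,,\qquad \VB=1-\frac{\sB}{\ln N}\,,\\
\VAB=\frac{\max I}{\ln N}\,,
\end{gathered}
\end{equation}
where $\sA=\min H(p)$, $\sB=\min H(q)$, and each extremum is taken over the
phases separately.
We name the observers such that $\VA\geq\VB$.

Let $W$ be the largest $\VAB$ among all states with given $\VA$ and $\VB$.
It is attained, because the visibilities are continuous on the compact set
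of states.
Mixing $\rAB$ with the product of its reduced states leaves $\VA$ and $\VB$
unchanged and takes $\VAB$ continuously to zero.
The attainable triples are therefore exactly those with $0\leq\VAB\leq W$.
In this notation, the result of \cite{KKZE} is
\begin{equation}
\label{eq:old}
W\leq1-\VA\,,
\end{equation}
with equality for $\VA=\VB$.

To state the improvement, we put $\tau(x)=x(1-x)$ and regard the binary
entropy as a function of this product, $h(x)=\eta(\tau(x))$.
We define
\begin{align}
\label{eq:J}
J_x(t)&=\eta\bigl(\tau(x)\bigr)-\eta\bigl(\tau(x)-t\bigr)\,,
\quad 0\leq t\leq\tau(x)\,,\\
\label{eq:c}
c(x)&=\eta'\bigl(\tau(x)\bigr)=\frac{1}{1-2x}\ln\frac{1-x}{x}\,,
\end{align}
with $c(\frac12)=2$, and the threshold $v_N=1-\log_N(N-1)$.
If $\VB<v_N$, the first of the equations
\begin{equation}
\label{eq:kl}
d(\kappa\|1/N)=\VB\ln N\,,\qquad h(\lambda)=\sA
\end{equation}
has a unique solution with $0<\kappa\leq1/N$.
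If also $\sA\leq h(\kappa)$, the second has a unique solution with
$0\leq\lambda\leq\kappa$.
Both conditions are understood whenever $\lambda$ appears.

Our main result consists of three assertions.
The first says when (\ref{eq:old}) is tight:
For every $N$, we have $W=1-\VA$ if and only if there are positive integers
$N_j$ of sum $N$ and probabilities $w_j$ of unit sum such that
\begin{equation}
\label{eq:crit}
H(w)=\sA\,,\qquad H(w)+\sum_jw_j\ln N_j\geq\sB\,.
\end{equation}
This is always the case for $\VB\geq v_N$, so that no improvement is
possible there.
For $\VB=0$, by contrast, (\ref{eq:crit}) forces $w_j=N_j/N$, and
(\ref{eq:old}) is strict for all but finitely many values of $\VA$.

The second assertion supplies explicit inequalities below the threshold:
For every $N$,
\begin{equation}
\label{eq:all}
\VAB\ln N\leq J_\kappa(\lambda)
\quad\text{if }\lambda\leq\tau(\kappa)\,.
\end{equation}
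If $N=2$, or if $N\geq3$ and
\begin{equation}
\label{eq:cond}
\kappa\leq\frac{1}{N+48\ln N}\,,
\end{equation}
then for all $\lambda\leq\kappa$ we have the sharper bound
\begin{equation}
\label{eq:sharp}
\VAB\ln N\leq J_\kappa\bigl(\tau(\lambda)\bigr)\,.
\end{equation}
For even $N$, the right-hand side of (\ref{eq:sharp}) is attained for all
$\kappa$ and $\lambda$, and so it equals $W\ln N$ under the stated
conditions.

The bound (\ref{eq:sharp}) lies strictly below (\ref{eq:old}) for
$0<\lambda<\kappa$, because $\eta$ is strictly concave and $\eta(0)=0$.
Condition (\ref{eq:cond}) omits a fraction $O(N^{-1}\ln N)$ of the range of
$\kappa$.
For $N=2$ nothing is omitted, since $v_2=1$ and $h(\kappa)=\sB$.
The Michelson visibilities are then $a=1-2\lambda$ and $b=1-2\kappa$, and
for all $a\geq b$,
\begin{equation}
\label{eq:two}
W\ln2=h\Bigl(\frac{1-b}{2}\Bigr)
-h\Bigl(\frac{1-\sqrt{1-a^2+b^2}}{2}\Bigr)\,.
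\end{equation}
For instance, $a^2=\frac12$ and $b=0$ give $W\simeq0.40$, where
(\ref{eq:old}) allows $0.60$.

The third assertion concerns the two ends of the range, for any fixed $N$.
As $\VA\to1$ at fixed $\VB<v_N$,
\begin{equation}
\label{eq:low}
W=\bigl[c(\kappa)+o(1)\bigr]\frac{1-\VA}{\bigl|\ln(1-\VA)\bigr|}\,,
\end{equation}
so that (\ref{eq:old}) is too large by an unbounded factor and the threshold
$v_N$ is exact.
As $\VAB\to1$, uniformly over all states,
\begin{equation}
\label{eq:high}
\bigl|\VA-\VB\bigr|\leq
\bigl[2+o(1)\bigr]\frac{1-\VAB}{\bigl|\ln(1-\VAB)\bigr|}\,,
\end{equation}
and the constant $2$ cannot be reduced.
Here (\ref{eq:old}) would give only $1-\VAB$ on the right.

We prove the upper bounds first and construct the extremal states
afterwards.
Fix phases for which $I$ is maximal, and let $\rho_n$ be Alice's state
conditioned on Bob's outcome $n$.
As in \cite{KKZE}, Holevo's theorem \cite{Holevo} gives
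\begin{equation}
\label{eq:holevo}
I\leq S\bigl(\rA\bigr)-\sum_nq_nS(\rho_n)\leq S\bigl(\rA\bigr)\leq\sA\,.
\end{equation}
The additional input is that Bob's visibility bounds the entropy of the
weights $q_n$ from \emph{below},
\begin{equation}
\label{eq:prior}
H(q)\geq\sB\,.
\end{equation}
Since $d(q_n\|1/N)\leq\ln N-H(q)$, it follows for $\VB<v_N$ that
$q_n\geq\kappa$ for every $n$.

Holevo's bound is an equality only if the $\rho_n$ with $q_n>0$ commute
\cite{Holevo,Ruskai}.
If $I=\sA$, these states are also pure, so that any two are equal or
orthogonal.
(The same structure marks the reversible states of coherence theory
\cite{WY}.)
Collect the outcomes with equal states into groups of size $N_j$ and total
probability $w_j$, placing outcomes with $q_n=0$ anywhere.
Then $H(w)=S(\rA)=\sA$ and $H(q)\leq H(w)+\sum_jw_j\ln N_j$.
With (\ref{eq:prior}), this shows that (\ref{eq:crit}) is necessary.

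For the explicit inequalities we use the integral representation
(cf.~\cite{JM})
\begin{equation}
\label{eq:intS}
S(\rho)=\int_0^\infty\!ds\,\ln\frac{\det(1+\rho/s)}{1+1/s}\,,
\end{equation}
which follows from
$\int_0^Lds\ln(1+x/s)=x+x\ln(L/x)+o(1)$ as $L\to\infty$.
For two eigenvalues it reads
\begin{equation}
\label{eq:inteta}
\eta(t)=\int_0^\infty\!ds\,\ln\Bigl(1+\frac{t}{s^2+s}\Bigr)\,,
\end{equation}
which extends $\eta$ to an increasing, strictly concave function of
$t\geq0$.
Hence $J_x(t)$ decreases with $\tau(x)$, and it is increasing, convex, and
superadditive in $t$.
Further, $\eta'$ is log-convex, being an integral of the log-convex
functions $1/(s^2+s+t)$.
Rescaling $s$ gives
\begin{align}
\label{eq:eta1}
\frac{d}{du}\eta(u^2)&=\int_0^\infty\frac{2\,ds}{s^2+s/u+1}\,,\\
\label{eq:eta2}
-t\eta''(t)&=\int_0^\infty\frac{ds}{(ts^2+s+1)^2}\geq\frac23
\quad\text{for }t\leq\frac14\,,
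\end{align}
and (\ref{eq:eta1}) shows that $\eta(u^2)$ is convex in $u\geq0$.

For a positive semidefinite matrix $X$, let $\ell(X)$ be the sum of all
eigenvalues but the largest, and let
\begin{equation}
\label{eq:E}
E(X)=\tfrac12\bigl[(\tr X)^2-\tr X^2\bigr]
\geq\ell(X)\bigl[\tr X-\ell(X)\bigr]\,.
\end{equation}
Because $\det(1+\rho/s)\geq1+1/s+E(\rho)/s^2$, Eq.~(\ref{eq:intS}) yields
the known inequality $S(\rho)\geq\eta(E(\rho))$ \cite{HT}.
Therefore $E(\rA)\leq\tau(\lambda)$.

We transfer this to the measured data by means of the Gram matrix
\begin{equation}
\label{eq:G}
G_{nn'}=\sum_m\sqrt{p_{mn}p_{mn'}}\,,
\end{equation}
whose diagonal is $q$.
In Alice's detector basis, the positivity of $\rAB$ implies
$|\rA_{mm'}|\leq\sum_n\sqrt{p_{mn}p_{m'n}}$.
Squaring and summing gives
\begin{equation}
\label{eq:purity}
\tr\bigl(\rA\bigr)^2\leq\tr G^2\,.
\end{equation}
Consequently,
\begin{equation}
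\label{eq:EG}
E(G)\leq\tau(\lambda)\,,\qquad\ell(G)\leq\lambda\,,
\end{equation}
where the second inequality follows from the first by (\ref{eq:E}) and
$1-\ell(G)\geq\tr G^2\geq\frac12$.
What remains is a problem about classical probabilities, for which we need
two estimates.

The first holds for any joint distribution in which $n$ takes at least two
values, each with probability $q_n\geq x>0$.
It states that
\begin{equation}
\label{eq:lemma}
I\leq J_x(t)\quad\text{if }\ell(G)\leq t\leq\tau(x)\,.
\end{equation}
We rely on the log-Sobolev inequality of Diaconis and Saloff-Coste
(Theorem~A.1 of \cite{DSC}):
If $\pi$ is a probability distribution with smallest entry $\pi_*>0$, then
every distribution $\nu$ obeys
\begin{equation}
\label{eq:LSI}
D(\nu\|\pi)\leq
c(\pi_*)\Bigl[1-\Bigl(\sum_n\sqrt{\nu_n\pi_n}\Bigr)^2\Bigr]\,.
\end{equation}
We take for $\sqrt{\pi_n}$ the components of a nonnegative unit eigenvector
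of $G$ for the largest eigenvalue, as provided by the Perron--Frobenius
theorem.
None of them vanishes, since $\pi_n=0$ would imply
$q_n=G_{nn}\leq\ell(G)<x$.
Upon inserting $\nu_n=p_{mn}/p_m$ and averaging with the weights $p_m$, we
obtain
\begin{equation}
\label{eq:avg}
I+D(q\|\pi)\leq c(\pi_*)\,\ell(G)\leq c(\pi_*)\,t\,.
\end{equation}
Let $q_*$ be the entry of $q$ at the position of $\pi_*$.
We have $h'(\pi_*)=(1-2\pi_*)c(\pi_*)$ and
$(q_*-\pi_*)(1-2\pi_*)\geq\tau(q_*)-\tau(\pi_*)$, so that
\begin{align}
D(q\|\pi)&\geq d(q_*\|\pi_*)\nonumber\\
&=h(\pi_*)+(q_*-\pi_*)h'(\pi_*)-h(q_*)\nonumber\\
&\geq h(\pi_*)+c(\pi_*)\bigl[\tau(q_*)-\tau(\pi_*)\bigr]-h(q_*)\,.
\end{align}
Together with (\ref{eq:avg}), this gives
\begin{align}
h(q_*)-I&\geq h(\pi_*)+c(\pi_*)\bigl[\tau(q_*)-t-\tau(\pi_*)\bigr]
\nonumber\\
&\geq\eta\bigl(\tau(q_*)-t\bigr)\,,
\end{align}
because the concave function $\eta$ lies below its tangent at $\tau(\pi_*)$.
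Thus $I\leq J_{q_*}(t)$, and (\ref{eq:lemma}) follows from
$x\leq q_*\leq1-x$.
For $x=\kappa$ and $t=\lambda$, it is the inequality (\ref{eq:all}).

The second estimate concerns the mutual information $I_1$ between $m$ and
the alternative $n=1$ or $n\neq1$.
The entropy of this alternative, given $m$, is $\eta(u_m^2)$ with
$p_mu_m=\sqrt{p_{m1}(p_m-p_{m1})}$.
This is the length of the vector with components $\sqrt{p_{m1}p_{mn}}$,
$n>1$, so the triangle inequality gives
$(\sum_mp_mu_m)^2\geq\sum_{n>1}G_{1n}^2$.
By the convexity of $\eta(u^2)$, then,
\begin{equation}
\label{eq:binary}
I_1\leq h(q_1)-\eta\Bigl(\sum_{n>1}G_{1n}^2\Bigr)
=J_{q_1}\bigl(E(G)-E(G')\bigr)\,,
\end{equation}
where $G'$ is $G$ without its first row and column.
For $N=2$ we have $I=I_1$ and $E(G')=0$, and (\ref{eq:sharp}) follows from
(\ref{eq:EG}).

For $N\geq3$ we combine the two estimates.
Put
\begin{equation}
z=\kappa\ln\frac1\kappa\,,\quad\kappa'=(1+8z)\kappa\,,\quad
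\sigma=1-\kappa-\kappa'\,.
\end{equation}
Condition (\ref{eq:cond}) implies $\kappa<1/55$, and so $4\kappa<z<0.073$
and $\kappa'<1.6\kappa<0.03$.
It also implies $\kappa+48z\kappa\leq1/N$.
Indeed, the left side increases with $\kappa$, and at $\kappa=1/N'$ with
$N'=N+48\ln N$ the claim follows from $(\ln N')/N'\leq(\ln N)/N$.
In terms of $\zeta=1-N\kappa$, this says that
$N\kappa'\leq1-\frac56\zeta$.

We claim that at most one $q_n$ is smaller than $\kappa'$.
With $g(x)=x\ln x-x+1$, consider
\begin{align}
\label{eq:K}
K(\zeta)&=N\,d\Bigl(\frac{1-\zeta}{N}\Big\|\frac1N\Bigr)\nonumber\\
&=g(1-\zeta)+(N-1)\,g\Bigl(1+\frac{\zeta}{N-1}\Bigr)\,.
\end{align}
Each of the two terms keeps at least half its value when $\zeta$ is replaced
by $\frac56\zeta$.
For the second term this holds because $g(1+y)/y^2$ decreases with $y$.
For the first we write
\begin{equation}
2g\bigl(1-\tfrac56\zeta\bigr)-g(1-\zeta)
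=\sum_{k\geq2}\frac{2(5/6)^k-1}{k(k-1)}\,\zeta^k\,.
\end{equation}
The coefficients are positive for $k\leq3$ and negative afterwards, so the
sum is at least $\zeta^3$ times its value at $\zeta=1$, which is
$(2-\ln6)/3>0$.
Now, if two of the $q_n$, with mean $\bar q$, were smaller than $\kappa'$,
coarse graining and the joint convexity of $d$ would give
\begin{align}
\ln N-H(q)&\geq d(2\bar q\|2/N)\geq2d(\bar q\|1/N)\nonumber\\
&>\tfrac2NK\bigl(\tfrac56\zeta\bigr)\geq\tfrac1NK(\zeta)=\ln N-\sB\,,
\end{align}
in contradiction to (\ref{eq:prior}).

If there is an exceptional outcome, we label it $n=1$ and remove it.
If there is none, we remove nothing and set $G'=G$ and $I_1=0$.
The remaining outcomes have total probability $Q\geq1-\kappa'$.
The chain rule reads $I=I_1+QI'$, where $I'$ is the mutual information
conditioned on these outcomes.
The conditional distribution has the Gram matrix $G'/Q$, and its marginals
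for $n$ are at least $x=\kappa'/Q$.
Eigenvalue interlacing gives $\mu\equiv\ell(G')\leq\ell(G)\leq\kappa$, and
then (\ref{eq:E}) gives $E(G')\geq\sigma\mu$.

Let $\Delta=6z\kappa$.
Since $\kappa'^2/(1-\kappa')+\kappa\kappa'<4.3\kappa^2<2z\kappa$, we have,
for $0\leq u\leq\kappa$,
\begin{equation}
\label{eq:shift}
\tau(x)-\frac uQ\geq\kappa'-\frac{\kappa'^2}{1-\kappa'}-u
\geq\tau(\kappa)-\sigma u+\Delta\,,
\end{equation}
where $0<\tau(\kappa)-\sigma u\leq\kappa$.
Moreover,
\begin{equation}
\label{eq:ratio}
\eta'(t+\Delta)\leq\sigma\,\eta'(t)\quad\text{for }0<t\leq\kappa\,.
\end{equation}
By log-convexity it is enough to check this at $t=\kappa$.
There (\ref{eq:eta2}) gives
$\eta'(\kappa)-\eta'(\kappa+\Delta)\geq\frac23\ln(1+6z)>3z$, whereas
$(1-\sigma)\eta'(\kappa)\leq2.6\kappa\,c(\kappa)\leq2.6z/(1-2\kappa)<3z$.

Equation (\ref{eq:shift}) shows in particular that $\mu/Q\leq\tau(x)$, so
that (\ref{eq:lemma}) applies to the conditional distribution.
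With (\ref{eq:shift}) and (\ref{eq:ratio}), it yields
\begin{align}
QI'&\leq QJ_x(\mu/Q)=\int_0^\mu\!du\,\eta'\bigl(\tau(x)-u/Q\bigr)
\nonumber\\
&\leq\sigma\int_0^\mu\!du\,\eta'\bigl(\tau(\kappa)-\sigma u\bigr)
\nonumber\\
&=J_\kappa(\sigma\mu)\leq J_\kappa\bigl(E(G')\bigr)\,.
\end{align}
We add $I_1\leq J_\kappa(E(G)-E(G'))$ from (\ref{eq:binary}) and use
superadditivity to get $I\leq J_\kappa(E(G))$.
In view of (\ref{eq:EG}), this proves (\ref{eq:sharp}).

The last upper bound is (\ref{eq:high}).
Let $\delta=\ln N-I\to0$.
By compactness, and after relabeling Alice's detectors, $p_{mn}$ tends to
$1/N$ times the unit matrix.
Its off-diagonal weight $P$ thus tends to zero, and eventually
\begin{equation}
\delta\geq H(q)-I\geq\sum_{m\neq n}p_{mn}\ln\frac{p_m}{p_{mn}}
\geq P\ln\frac{1}{2NP}\,,
\end{equation}
so that $P\leq[1+o(1)]\,\delta/|\ln\delta|$.
Both $H(q)$ and $S(\rA)$ are at least $\ln N-\delta$.
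By Pinsker's inequality, the $q_n$ and the eigenvalues of $\rA$ are
therefore $1/N+O(\sqrt\delta)$.
Expanding the two entropies and using (\ref{eq:purity}), we find
\begin{align}
\label{eq:expand}
\sB-\sA&\leq H(q)-S\bigl(\rA\bigr)\nonumber\\
&=\frac N2\Bigl[\tr\bigl(\rA\bigr)^2-\sum_nq_n^2\Bigr]+O(\delta^{3/2})
\nonumber\\
&\leq\frac N2\sum_{n\neq n'}G_{nn'}^2+O(\delta^{3/2})\,.
\end{align}
Here $G_{nn'}\leq\sqrt{p_{nn}p_{nn'}}+\sqrt{p_{n'n}p_{n'n'}}+P$, whence
$G_{nn'}^2\leq[2/N+o(1)](p_{nn'}+p_{n'n})+O(P^{3/2})$.
The last line of (\ref{eq:expand}) is then at most
$[2+o(1)]P+O(\delta^{3/2})$, which gives (\ref{eq:high}).

We turn to the states that reach the bounds.
All of them can be taken of the form
\begin{equation}
\label{eq:source}
\rAB=\sum_{n=1}^Nq_n\ket{\psi_n}\bra{\psi_n}\otimes
\ket{\tilde n}\bra{\tilde n}\,,
\end{equation}
with $\rA$ diagonal in one of the bases (\ref{eq:basis}).
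An eigenbasis minimizes the entropy of the outcomes, so these states have
$\sA=S(\rA)$ and $\sB=H(q)$.
Bob keeps his phases at zero.

Suppose that (\ref{eq:crit}) holds, and divide Bob's outcomes into groups of
sizes $N_j$.
As each $w_j$ is gradually spread from one member of its group evenly over
all of them, $H(q)$ moves from $\sA\leq\sB$ to $H(w)+\sum_jw_j\ln N_j$, and
so passes through $\sB$.
With this $q$, and $\ket{\psi_n}=\ket{\tilde\jmath}$ for $n$ in group $j$,
zero phases give $I=H(w)=S(\rA)$.
Hence (\ref{eq:crit}) is sufficient.

If $\VB\geq v_N$, then $\sA\leq\sB\leq\ln(N-1)$.
Take the group sizes $(k+1,1,\dots,1)$ and
\begin{equation}
w=\frac{(k+1-y,\,y,\,1,\dots,1)}{N-1}\,,\quad0\leq y\leq1\,,
\end{equation}
for $k=0,\dots,N-2$.
Each such $w$ is a grouping of $(1-y,y,1,\dots,1)/(N-1)$, whose entropy is
at least $\ln(N-1)$, so the inequality in (\ref{eq:crit}) holds.
The values of $H(w)$ at $(k,y=1)$ and $(k-1,y=0)$ agree, and $H(w)$
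therefore covers the whole interval from $0$ to $\ln(N-1)$.
This completes the first assertion.

For the second, let $0<\lambda\leq\kappa$, the case $\lambda=0$ being
trivial.
Define $\epsilon<\kappa$ by $\tau(\epsilon)=\tau(\kappa)-\tau(\lambda)$, and
put $r=(\kappa-\epsilon)/(1-2\epsilon)$.
We choose $q_1=\kappa$ and $q_2=\dots=q_N$, which gives the prescribed
$\VB$, and
\begin{align}
\label{eq:states}
\sqrt\kappa\,\ket{\psi_1}&=\sqrt{r(1-\epsilon)}\,\ket{f_1}
+\sqrt{(1-r)\epsilon}\,\ket{f_2}\,,\nonumber\\
\sqrt{1-\kappa}\,\ket{\psi_n}&=\sqrt{r\epsilon}\,\ket{f_1}
+\sqrt{(1-r)(1-\epsilon)}\,\ket{f_2}
\end{align}
for $n>1$, where
\begin{align}
\ket{f_1}&=\sin\theta\,\ket{\tilde N}+i\cos\theta\,\ket{\tilde M}\,,
\nonumber\\
\ket{f_2}&=\cos\theta\,\ket{\tilde N}-i\sin\theta\,\ket{\tilde M}
\end{align}
and $M=\lfloor N/2\rfloor$.
In the basis $\ket{f_1},\ket{f_2}$, the matrix of $\rA$ is real, with
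determinant $r(1-r)(1-2\epsilon)^2=\tau(\lambda)$.
We can therefore pick $|\theta|\leq\pi/2$ such that
\begin{equation}
\rA=\lambda\ket{\tilde M}\bra{\tilde M}
+(1-\lambda)\ket{\tilde N}\bra{\tilde N}\,,
\end{equation}
which gives the prescribed $\VA$.

For even $N$, Alice's phases $\phi_k=(-1)^k\theta$ produce
$\ket{M;\phi}=-i\ket{f_1}$ and $\ket{N;\phi}=\ket{f_2}$.
After a click of one of these detectors, the probability of $n=1$ is
$1-\epsilon$ or $\epsilon$, respectively.
Thus
\begin{equation}
I=h(\kappa)-h(\epsilon)=J_\kappa\bigl(\tau(\lambda)\bigr)\,,
\end{equation}
which completes the second assertion.

For odd $N$ and $\lambda\to0$, we have $\epsilon\to\kappa\leq\frac13$ and
$r/\lambda\to(1-2\kappa)^{-2}$.
Since $r=\lambda\cos^2\theta+(1-\lambda)\sin^2\theta$, it follows that
$\theta=O(\sqrt\lambda)$.
The phases $\phi_k=2\theta\cos(2\pi Mk/N)$ give
\begin{equation}
\ket{M;\phi}=-i\ket{f_1}-i\theta\,\ket{\widetilde{2M}}+O(\lambda)\,,
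\end{equation}
and the second term is orthogonal to all $\ket{\psi_n}$.
Now $I$ is the sum over $m$ of $p_m$ times the relative entropy of
$p_{mn}/p_m$ with respect to $q_n$.
All terms are nonnegative, and that for $m=M$ equals
$[1+o(1)]\,r\,d(1-\kappa\|\kappa)=[c(\kappa)+o(1)]\lambda$.
For either parity, then, $W\ln N\geq[c(\kappa)+o(1)]\lambda$, and
(\ref{eq:all}) supplies the matching upper bound.
With $\lambda=[1+o(1)]\sA/|\ln\sA|$, this is (\ref{eq:low}).

To see that the constant in (\ref{eq:high}) is optimal, take $\rA$ diagonal
in the basis (\ref{eq:basis}) with the quadratic phases
$\phi_k=\pi k(k+N)/N$.
By the usual Gauss sum, this basis is unbiased to the $\ket{\tilde m}$.
The kets $\ket{\psi_n}=(N\rA)^{1/2}\ket{\tilde n}$ are therefore normalized,
and with $q_n=1/N$ they define a state (\ref{eq:source}) with $\VB=0$.
At zero phases, its off-diagonal weight is $P=1-(\tr\sqrt{\rA})^2/N$.
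If the eigenvalues of $\rA$ are $(1+y_j)/N$ with $y_j\to0$, then to leading
order
\begin{equation}
P=\frac{1}{4N}\sum_jy_j^2\,,\qquad\VA\ln N=\frac{1}{2N}\sum_jy_j^2\,.
\end{equation}
Fano's inequality, $\ln N-I\leq h(P)+P\ln(N-1)$, now gives
$1-\VAB\leq[\frac12+o(1)]\VA|\ln\VA|$.
So (\ref{eq:high}) is asymptotically an equality for these states, and the
third assertion is proved.

In the states (\ref{eq:source}), Alice's paths are equally likely and her
conditional states are pure.
Her path predictability and the subtracted term in (\ref{eq:holevo}) both
vanish, so neither accounts for the gap between $W$ and $1-\VA$.
We also note that the upper bounds rest on (\ref{eq:holevo}) and
(\ref{eq:prior}), and not on the form of the detector bases.
All three assertions thus persist when arbitrary local unitaries are
admitted, and (\ref{eq:sharp}) is then attained for odd $N$ as well.
In that reading they sharpen, for von Neumann measurements, the bound of the
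measured mutual information by the smaller local entropy \cite{KKZE,WPM}.
What we have not found is a closed form of $W$ for $N\geq3$ at the remaining
points where (\ref{eq:crit}) fails, although the first assertion shows that
$W<1-\VA$ at every one of them.

\end{document}
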